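# Higher-spin dilaton gravity with hyperbolic potentials as a pair of Toda systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the deformation of higher-spin Jackiw–Teitelboim gravity defined by the standard $r$-matrix of a split simple Lie algebra $\mathfrak g$. For $\mathfrak g=\mathfrak{sl}(2,\mathbb R)$ it is dilaton gravity with a sinh potential, which is known to split into two Liouville systems. We show that for every $\mathfrak g$ the gauge-fixed action reduces locally to the difference of two Toda actions, with constraints that equate their $W$-currents. The reduction holds off shell and to all orders in the higher-spin gauge fields. It yields the general vacuum solution and an exact solution for a pulse with arbitrary higher-spin charges. For $\mathfrak{sl}(N,\mathbb R)$, a pulse of positive energy whose group-valued charge is totally nonnegative always forms a black hole, and for $N=3$ we find the exact threshold. The horizon entropy agrees with the entropy obtained from a state-independent boundary Hamiltonian.

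## 1 Introduction

Jackiw–Teitelboim (JT) gravity [1] is one of the few models of holography in which back-reaction can be computed exactly. It is therefore useful to know how far the model can be deformed and enlarged without losing this property.

Kyono, Okumura and Yoshida found that a Yang–Baxter deformation replaces the dilaton potential by $\eta^{-1}\sinh(2\eta\Phi^2)$ [2]. In [3] they showed that the combinations $\omega\pm\eta\Phi^2$ of the conformal factor and the dilaton obey two Liouville equations, tied together by an equality of Schwarzian derivatives. From this they obtained the vacuum solutions, the collapse of a pulse and the black hole entropy.

This rewriting has since been widely used. It was applied to other Weyl frames and matter couplings [4]. It relates the sinh model to Liouville gravity, its supersymmetric version and the Virasoro minimal string [5]. The model has been quantized through the $q$-Schwarzian [6] and, recently, at finite cutoff [7]. All of these works concern rank one. Higher-spin JT gravity, based on $\mathfrak{sl}(N,\mathbb R)$, has been developed without the deformation [8].

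The sinh model is a Poisson sigma model whose target is the Poisson–Lie dual of $SL(2,\mathbb R)$ [9, 6]. Such a sigma model exists for every simple group and is closely related to the $G/G$ gauged WZW model [10]. The nearest precedent for our result is the work of Aharony, Sonnenschein and Yankielowicz [11]. Starting from two decoupled WZW models and ghosts, they related the BRST cohomology of $G/G$ to $W_N$ strings, up to extra topological sectors. Constraints built from two $W$-algebras, and their Hamiltonian form, are also familiar from $W$-strings [12]. These results suggest a Toda description in higher rank, but to our knowledge no map between the classical fields or actions has been given.

Here we construct this map for every split simple Lie algebra. The result has three parts.

1. Let the spatial connection be tridiagonal, which we call the Toda gauge. A local invertible change of variables and the elimination of auxiliary fields then turn the action into the difference of two Toda actions, eq. (2.17).
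2. The solutions of that action correspond one-to-one to the solutions of the full theory in this gauge.
3. On a simply connected region, every solution can be brought to this gauge.

The two-Liouville form of [3] is the case $\mathfrak g=\mathfrak{sl}(2,\mathbb R)$.

Section 2 proves these statements and solves the vacuum equations. Section 3 adds chiral sources and treats collapse. Section 4 deals with black holes and their entropy, and section 5 lists what remains open.

## 2 Hyperbolic potentials and Toda variables

### 2.1 The deformed higher-spin system

#### Notation

Let $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ be a split real simple Lie algebra of rank $r$. We write $Y=Y_<+Y_0+Y_>$ accordingly, and set $\mathfrak b_\pm=\mathfrak h\oplus\mathfrak n_\pm$ and $\mathcal N_\pm=\exp\mathfrak n_\pm$. The group $\mathcal G$ consists of the real points of the simply connected group, for example $SL(N,\mathbb R)$.

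Let $\alpha_i$ be the simple roots, and define $\rho\in\mathfrak h$ by $\alpha_i(\rho)=1$. The eigenvalue of $\mathrm{ad}\,\rho$ is called the grade. Choose simple root vectors $E_i,F_i$, with $H_i=[E_i,F_i]$, such that

$$
E=\sum_iE_i,\qquad F=\sum_iF_i,\qquad [E,F]=2\rho .
$$

The invariant form is normalized by $\langle E,F\rangle=1$. The numbers $c_i=\langle E_i,F_i\rangle$ are then positive with sum 1, and $\langle H_i,\cdot\rangle=c_i\alpha_i$. For $\mathfrak{sl}(N,\mathbb R)$ we take

$$
E_i=F_i^T=\sqrt{i(N-i)}\;e_{i,i+1},\qquad \langle Y,Z\rangle=\frac{6\,\mathrm{tr}\,YZ}{N(N^2-1)} .
$$

Under $(E,\rho,F)$, the algebra is a sum of $r$ irreducible representations of positive integer spin [13]. Their highest and lowest weight vectors span the abelian subalgebras $V_E=\ker\mathrm{ad}\,E$ and $V_F=\ker\mathrm{ad}\,F$. The other weight vectors span the orthogonal complement $V_\perp$ of $V_E\oplus V_F$. Hence $\mathrm{ad}\,E$ is injective on $\mathfrak n_-$, $\mathrm{ad}\,F$ is injective on $\mathfrak n_+$, and

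$$
\mathfrak b_-=[E,\mathfrak n_-]\oplus V_F,\qquad \mathfrak b_+=[F,\mathfrak n_+]\oplus V_E . \tag{2.1}
$$

#### The action

The fields are a $\mathfrak g$-valued one-form $A$ and a dilaton with values in the dual group $\mathcal G^*$,

$$
(U,L)=(n_+e^{\psi},\,n_-e^{-\psi}),\qquad n_\pm\in\mathcal N_\pm,\quad \psi\in\mathfrak h . \tag{2.2}
$$

The Lie algebra $\mathfrak g^*$ consists of the pairs in $\mathfrak b_+\oplus\mathfrak b_-$ with opposite Cartan parts. Equip $\mathfrak g\oplus\mathfrak g$ with the difference of the two invariant forms. Then $\mathfrak g^*$ and the diagonal are complementary isotropic subalgebras, and the projection onto the diagonal is

$$
\Pi(Y,Z)=Y_<+Z_>+\tfrac12(Y_0+Z_0).
$$

Put $\tilde A=\Pi(U^{-1}AU,L^{-1}AL)$. The map $A\mapsto\tilde A$ is invertible, because it is the action of an element of $\mathcal G^*$ on $(\mathfrak g\oplus\mathfrak g)/\mathfrak g^*$.

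The Poisson sigma model on $\mathcal G^*$ [10] has the action

$$
S=k\int\Big\langle\tilde A\wedge\Big(U^{-1}dU-L^{-1}dL+\tfrac12U^{-1}AU-\tfrac12L^{-1}AL\Big)\Big\rangle,\qquad k=-\frac1{16\pi G\eta}, \tag{2.3}
$$

where $G$ is Newton's constant and $\eta>0$. To see the undeformed limit, put $U=e^{\eta(X_>+X_0/2)}$ and $L=e^{-\eta(X_<+X_0/2)}$. As $\eta\to0$, (2.3) tends to the higher-spin JT action $-\frac1{16\pi G}\int\langle X,dA+A\wedge A\rangle$.

We use coordinates $(t,z)$, with dots and primes for the derivatives, and write $A^g=g^{-1}Ag+g^{-1}dg$. Take $\lambda=\tilde A_t$ as an independent field in place of $A_t$. Isotropy of the two subalgebras gives

$$
S=k\int dt\,dz\,\Big[\langle\lambda,A_z^U-A_z^L\rangle-\langle A_z,\dot UU^{-1}-\dot LL^{-1}\rangle\Big]. \tag{2.4}
$$

#### Equations of motion

Define

$$
\xi_U=\delta U\,U^{-1},\qquad B_U=U\lambda U^{-1}-\dot UU^{-1},\qquad f_U=\dot A_z-B_U'+[B_U,A_z],
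$$

and likewise for $L$. We have $\delta(\dot UU^{-1})=\dot\xi_U+[\xi_U,\dot UU^{-1}]$, and at fixed $A_z$ we have $\delta A_z^U=U^{-1}(\xi_U'+[A_z,\xi_U])U$. Up to boundary terms, therefore,

$$
\delta S=k\int dt\,dz\,\Big[\langle\delta\lambda,A_z^U-A_z^L\rangle+\langle\delta A_z,B_U-B_L\rangle+\langle\xi_U,f_U\rangle-\langle\xi_L,f_L\rangle\Big]. \tag{2.5}
$$

A further term $\langle\xi_L,(\dot LL^{-1})'\rangle-\langle\xi_U,(\dot UU^{-1})'\rangle$ vanishes by isotropy of $\mathfrak g^*$.

The first term of (2.5) gives $A_z^U=A_z^L$. Then $f_U=U\tilde fU^{-1}$ and $f_L=L\tilde fL^{-1}$, where $\tilde f$ is the curvature of $\lambda\,dt+A_z^U\,dz$. Since $U^{-1}\xi_UU-L^{-1}\xi_LL$ is an arbitrary element of $\mathfrak g$, the last two terms give

$$
f_U=f_L=0. \tag{2.6}
$$

The second term gives $B_U=B_L$, and the definition of $\lambda$ identifies the common value with $A_t$. Thus $A$ is flat and $A^U=A^L=\tilde A$. In terms of $M=UL^{-1}$, the equations are

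$$
dA+A\wedge A=0,\qquad dM+[A,M]=0 . \tag{2.7}
$$

The map $(U,L)\mapsto M$ identifies $\mathcal G^*$ with the open set $\mathcal O=\mathcal N_+e^{\mathfrak h}\mathcal N_-$. Gauge transformations act on solutions by $(A,M)\mapsto(A^g,g^{-1}Mg)$, provided that $M$ stays in $\mathcal O$. On a simply connected region, the only invariant of a solution is the conjugacy class of $M$.

### 2.2 Introducing two Toda fields

For $\omega,p\in\mathfrak h$, define

$$
J(\omega,p)=p+\sum_iv_i(E_i+F_i),\qquad v_i=\tfrac12e^{\alpha_i(\omega)}=e^{\alpha_i(\hat\omega)},\qquad \hat\omega=\omega-\rho\log2 .
$$

The Toda gauge is the condition

$$
A_z=J_1\equiv J(\omega_1,p_1). \tag{2.8}
$$

Nothing is imposed on $\lambda$. For $\mathfrak{sl}(2,\mathbb R)$, (2.8) is a choice of Lorentz frame on a spacelike slice.

We need the lemma of Drinfeld and Sokolov [14]. *For any function $j(z)$ with values in $E+\mathfrak b_-$, there is a unique $\mathcal N_-$-valued function $n(z)$ with $j^n\in E+V_F$. It is polynomial in $j$ and its derivatives.* The proof solves for $n$ grade by grade using (2.1), and the same statement holds with upper and lower exchanged.

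Since $J$ is tridiagonal, both versions apply after a Cartan transformation. There are unique $L_J\in e^{\hat\omega}\mathcal N_-$ and $U_J\in e^{-\hat\omega}\mathcal N_+$ such that

$$
J^{L_J}=E+W^+,\qquad J^{U_J}=F+W^-,\qquad W^+\in V_F,\quad W^-\in V_E . \tag{2.9}
$$

The $W^\pm$ are the $W$-currents of Toda theory, written in canonical variables. Note that $(U_J,L_J)\in\mathcal G^*$.

#### The kinetic term

Let $n_i^\pm$ be the coefficients of $E_i$ in $\log n_+$ and of $F_i$ in $\log n_-$, and put $d_i=n_i^+-n_i^-$. In this paragraph $v_i$ refers to $\omega_1$. Inserting (2.2) and (2.8) into the definition of $\tilde A$ shows that $\tilde A_z$ is again tridiagonal:

$$
\tilde A_z=J_2\equiv J(\omega_2,p_2),\qquad \omega_2=\omega_1+\psi,\qquad p_2=p_1-\tfrac12\sum_iv_id_iH_i . \tag{2.10}
$$

These are the new variables. Only grades $0$ and $\pm1$ contribute to the kinetic term, so

$$
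\begin{aligned}
\langle J_1,\dot UU^{-1}-\dot LL^{-1}\rangle
&=2\langle p_1,\dot\psi\rangle+\sum_ic_iv_i\big(\dot d_i-\alpha_i(\dot\psi)\,d_i\big)\\
&=2\langle p_2,\dot\omega_2\rangle-2\langle p_1,\dot\omega_1\rangle+\partial_t\sum_ic_iv_id_i .
\end{aligned} \tag{2.11}
$$

The second line uses $\dot v_i=\alpha_i(\dot\omega_1)v_i$ and $\sum_ic_iv_id_i\,\alpha_i=2\langle p_1-p_2,\cdot\rangle$.

#### The constraints

Let $U_I,L_I,W_I^\pm$ denote the quantities (2.9) for $J_I$, with $I=1,2$. Define $u\in\mathcal N_+$ and $\ell\in\mathcal N_-$ by

$$
U=U_1\,u\,U_2^{-1},\qquad L=L_1\,\ell\,L_2^{-1}, \tag{2.12}
$$

and set

$$
C^+=(E+W_1^+)^\ell-(E+W_2^+),\qquad C^-=(F+W_1^-)^u-(F+W_2^-).
$$

Then

$$
A_z^U-J_2=U_2C^-U_2^{-1},\qquad A_z^L-J_2=L_2C^+L_2^{-1}. \tag{2.13}
$$

The relation $\tilde A_z=J_2$ says that the pair of left-hand sides lies in $\mathfrak g^*$. Equivalently, $(C^-,C^+)\in\mathfrak g^*$.

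Now $C^\pm\in\mathfrak b_\mp$ automatically. The Cartan parts are $C_0^+=\sum_i\ell_iH_i$ and $C_0^-=-\sum_iu_iH_i$, where $\ell_i$ and $u_i$ are the simple root coefficients of $\log\ell$ and $\log u$. The only condition is therefore $u_i=\ell_i$.

Conversely, any $(\omega_2,p_2,u,\ell)$ with $u_i=\ell_i$ defines through (2.12) a pair $(U,L)$ that satisfies (2.10). So this is an invertible change of variables. In both directions it involves finitely many $z$-derivatives and no $t$-derivatives.

We also trade $\lambda$ for

$$
\mu=\Pi(U_2^{-1}\lambda U_2,\,L_2^{-1}\lambda L_2)=\mu^++\mu^-+\mu_\perp\in V_E\oplus V_F\oplus V_\perp . \tag{2.14}
$$

By (2.13) and isotropy,

$$
\langle\lambda,A_z^U-A_z^L\rangle=\langle\mu,C^--C^+\rangle . \tag{2.15}
$$

The fields $u$, $\ell$ and $\mu_\perp$ occur only in this term, and they are auxiliary. Indeed, varying $\mu_\perp$ gives $C^--C^+\in V_E\oplus V_F$, which means $C^+\in V_F$ and $C^-\in V_E$. Uniqueness in the Drinfeld–Sokolov lemma then forces

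$$
u=\ell=1,\qquad C^\pm=W_1^\pm-W_2^\pm .
$$

At this point, a variation of $(u,\ell)$ gives

$$
\delta(C^--C^+)=\big([F,\delta u]-[E,\delta\ell]\big)+\big(\delta u'-\delta\ell'+[W_1^-,\delta u]-[W_1^+,\delta\ell]\big). \tag{2.16}
$$

The first bracket maps the pairs with $\delta u_i=\delta\ell_i$ bijectively onto $V_\perp$, and lowers the absolute value of the grade by one. The second bracket does not lower it. Hence the $V_\perp$-component of (2.16) is a triangular operator whose inverse is a differential operator. The same holds for its adjoint, so the equations of $(u,\ell)$ determine $\mu_\perp$ uniquely and locally.

Eliminating these fields and dropping the total derivative in (2.11), we arrive at

$$
\boxed{\;S=S_{\rm T}[\omega_1,p_1]-S_{\rm T}[\omega_2,p_2],\qquad
S_{\rm T}=k\int dt\,dz\,\Big[2\langle p,\dot\omega\rangle-\langle\mu^+,W^+\rangle+\langle\mu^-,W^-\rangle\Big].\;} \tag{2.17}
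$$

Both copies couple to the same $2r$ multipliers $\mu^\pm$, which are arbitrary functions. They impose $W_1^\pm=W_2^\pm$. This proves part 1.

#### No equation is lost

Since (2.8) was inserted into the action, we must recover the equations conjugate to the frozen components of $A_z$. Put $\Delta=B_U-B_L$.

The variations of $\lambda$ and $(U,L)$ were unrestricted, so (2.6) still holds. Subtracting its two equations gives

$$
\Delta'+[J_1,\Delta]=0 . \tag{2.18}
$$

Varying $p_1$ and $\omega_1$ in (2.5) gives $\Delta_0=0$ and $\langle E_i+F_i,\Delta\rangle=0$. The Cartan part of (2.18) then gives $\langle E_i-F_i,\Delta\rangle=0$. So $\Delta$ vanishes in grades $0$ and $\pm1$.

Suppose that $\Delta$ vanishes in grades $m-1$ and $m$, with $m\ge1$. The grade $m$ part of (2.18) becomes $[\sum_iv_iF_i,\Delta_{m+1}]=0$. The element $\sum_iv_iF_i$ is conjugate to $F$ under $e^{\mathfrak h}$, so $\Delta_{m+1}=0$. Negative grades are treated in the same way with $E$.

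Thus $\Delta=0$ and all of (2.7) holds. Conversely, a solution of (2.7) that obeys (2.8) is clearly a stationary point of the restricted action. This proves part 2.

#### The hyperbolic potentials

Write $J^{e^{\hat\omega}}=E+j_0+j_{-1}$, with $j_0=p+\omega'$ and $j_{-1}=\sum_iv_i^2F_i$. The first step of the Drinfeld–Sokolov recursion is $[E,y]=-j_0$, with $y$ of grade $-1$. Modulo the image of $\mathrm{ad}\,E$, the grade $-1$ part of the result is $j_{-1}+y'+\frac12[j_0,y]$. Pairing with $E$, and repeating the computation for $W^-$, gives

$$
\left.\begin{aligned}\langle E,W^+\rangle\\ \langle F,W^-\rangle\end{aligned}\right\}
=\tfrac12\langle p\pm\omega',p\pm\omega'\rangle\mp\langle\rho,p'\pm\omega''\rangle+\sum_ic_iv_i^2 . \tag{2.19}
$$

Take $\mu^+=(n+\beta)E$ and $\mu^-=-(n-\beta)F$, and let $\tilde g=-n^2dt^2+(dz+\beta\,dt)^2$. Its curvature is $\sqrt{-\tilde g}\,\tilde R=2\dot K-2(\beta K)'-2n''$, with $K=-\beta'/n$. Eliminating $p=(\dot\omega-\beta\omega'-\beta'\rho)/n$ gives

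$$
S_{\rm T}=-k\int\sqrt{-\tilde g}\,\Big[\langle\tilde\nabla\omega,\tilde\nabla\omega\rangle+\langle\rho,\omega\rangle\tilde R+\tfrac12\sum_ic_ie^{2\alpha_i(\omega)}\Big],
$$

up to a term independent of $\omega$, which cancels in (2.17). With $\omega_{1,2}=\omega\pm\eta\phi$ we obtain

$$
S=\frac1{16\pi G}\int\sqrt{-\tilde g}\,\Big[2\langle\rho,\phi\rangle\tilde R+4\langle\tilde\nabla\phi,\tilde\nabla\omega\rangle+\frac1\eta\sum_ic_i\,e^{2\alpha_i(\omega)}\sinh\big(2\eta\,\alpha_i(\phi)\big)\Big]. \tag{2.20}
$$

There is one hyperbolic potential for each simple root. For $r>1$, the action (2.20) is supplemented by the higher-spin constraints. For $\mathfrak{sl}(2,\mathbb R)$ there are none, and $\phi=\Phi^2\rho$ turns (2.20) into the action of [3], including its normalization.

### 2.3 Conformal gauge and generalized Schwarzian derivatives

Conformal gauge is the choice $\mu^+=E$, $\mu^-=-F$. With $x^\pm=t\pm z$, the equations become $p_I=\dot\omega_I$ and

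$$
4\partial_+\partial_-\omega_I+\tfrac12\sum_ie^{2\alpha_i(\omega_I)}H_i=0\quad(I=1,2),\qquad W_1^\pm=W_2^\pm . \tag{2.21}
$$

The Toda equation is the flatness condition of the Lax connection

$$
\mathcal A[\omega]=\Big(\partial_+\omega+\sum_iv_iE_i\Big)dx^+-\Big(\partial_-\omega+\sum_iv_iF_i\Big)dx^-,\qquad \mathcal A_z=J(\omega,\dot\omega).
$$

It has the standard property [15]

$$
\mathcal A^{L_J}=(E+W^+)\,dx^+,\qquad \mathcal A^{U_J}=-(F+W^-)\,dx^-,\qquad \partial_\mp W^\pm=0 . \tag{2.22}
$$

To check this, note that $\mathcal A_-^{L_J}$ lies in $\mathfrak n_-$. Flatness puts the commutator of $E$ with its top-grade component in $V_F$, so that component vanishes by (2.1). Hence $\mathcal A_-^{L_J}=0$, and the other chirality is similar.

By (2.22), a solution of (2.21) gives the following solution of (2.7):

$$
A=\mathcal A[\omega_1],\qquad \tilde A=\mathcal A[\omega_2],\qquad U=U_1U_2^{-1},\qquad L=L_1L_2^{-1}.
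$$

On any solution in the Toda gauge, (2.14) reads $\mu=\Pi(A_t^{U_1},A_t^{L_1})$. By (2.22), this equals $E-F$ whenever $A$ is a Lax connection. So the solutions in conformal gauge are exactly those with $A=\mathcal A[\omega_1]$.

For $\mathfrak{sl}(N,\mathbb R)$, let $\omega^1,\dots,\omega^N$ be the diagonal entries of $\omega$. Reducing the linear problem to a scalar equation writes the constraints as an equality of differential operators:

$$
(\partial_\pm+2\partial_\pm\omega_1^N)\cdots(\partial_\pm+2\partial_\pm\omega_1^1)=(\partial_\pm+2\partial_\pm\omega_2^N)\cdots(\partial_\pm+2\partial_\pm\omega_2^1). \tag{2.23}
$$

For $N=2$, each side is $\partial_\pm^2+\frac12\mathrm{Sch}\{X_I^\pm,x^\pm\}$, where $X_I^\pm$ are the chiral functions of the Liouville solution. This is the constraint of [3].

#### Reaching the gauge

Consider a solution on a simply connected region of the plane. Write $A=\gamma^{-1}d\gamma$ and $M=\gamma^{-1}M_0\gamma$, with $\gamma=1$ at some point, so that $M_0\in\mathcal O$.

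The field $\omega=\rho\log[2/(1+X^+X^-)]$ solves the Toda equation in coordinates $X^\pm$. Write its Lax connection as $\gamma_0^{-1}d\gamma_0$, with $\gamma_0=1$ at the origin. Now apply the conformal map $X^\pm=\epsilon\arctan x^\pm$. The transformed field $\omega+\frac12\rho\log(\partial_+X^+\partial_-X^-)$ has Lax connection $\gamma_\epsilon^{-1}d\gamma_\epsilon$, where

$$
\gamma_\epsilon=\gamma_0(X^+,X^-)\,\exp\Big[\tfrac12\rho\,\log\frac{\partial_+X^+}{\partial_-X^-}\Big].
$$

For small $\epsilon$, the first factor is uniformly close to 1. The set $\mathcal O$ is open and invariant under conjugation by $e^{\mathfrak h}$. Hence $\gamma_\epsilon^{-1}M_0\gamma_\epsilon\in\mathcal O$ everywhere, and $g=\gamma^{-1}\gamma_\epsilon$ takes the solution to conformal gauge. This proves part 3.

### 2.4 The vacuum solutions

We now apply the Leznov–Saveliev method [15] to both fields. Let $w=e^Ee^{-F}e^E$, which maps $(E,F)$ to $(-F,-E)$ by conjugation. Put $\mathcal W^+=W^+$ and $\mathcal W^-=-wW^-w^{-1}$. Both take values in $V_F$. Define chiral group elements by

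$$
g_\pm^{-1}\partial_\pm g_\pm=E+\mathcal W^\pm(x^\pm). \tag{2.24}
$$

By (2.22), $\mathcal A=\gamma^{-1}d\gamma$ with $\gamma L_J=g_+$ and $\gamma U_J=m\,g_-w$, for some constant $m\in\mathcal G$. Therefore

$$
g_+^{-1}m\,g_-w=L_J^{-1}U_J\in\mathcal N_-\,e^{-2\hat\omega}\,\mathcal N_+ .
$$

Taking matrix elements between the highest weight vectors $|\Lambda_i\rangle$ of the fundamental representations gives

$$
e^{-2\Lambda_i(\hat\omega)}=\tau_i(m)\equiv\langle\Lambda_i|\,g_+^{-1}m\,g_-w\,|\Lambda_i\rangle . \tag{2.25}
$$

Conversely, this Gauss decomposition exists wherever all $\tau_i>0$. Reversing the steps then gives a Toda solution with the prescribed currents.

The constraints say that the two fields share $g_\pm$ and differ only in the constant $m$. The general vacuum solution is thus

$$
\Lambda_i(\hat\omega)=-\frac14\log\big[\tau_i(m_1)\,\tau_i(m_2)\big],\qquad
\Lambda_i(\phi)=\frac1{4\eta}\log\frac{\tau_i(m_2)}{\tau_i(m_1)}, \tag{2.26}
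$$

where now $\omega=\frac12(\omega_1+\omega_2)$. Its gauge-invariant content follows from

$$
M=U_1U_2^{-1}L_2L_1^{-1}=\gamma_1^{-1}\,m_1m_2^{-1}\,\gamma_1 . \tag{2.27}
$$

For example, take $\mathcal W^\pm=0$, $g_\pm=e^{x^\pm E}$ and $m_{1,2}=e^{\pm\eta P}$ with $P\in\mathfrak g$. Then all $\tau_i$ are polynomials. This family has $\dim\mathfrak g$ parameters and extends the three-parameter dipole family of [3]. The choice $P=2E$ gives $\omega_{1,2}=-\rho\log(z\mp\eta)$, two copies of AdS$_2$ with displaced boundaries.

## 3 Solutions with matter

### 3.1 Chiral sources

As in section 3 of [3], we describe matter by prescribed chiral currents in conformal gauge. They couple linearly to the multipliers in (2.17). The Toda equations are unchanged, and the constraints become

$$
\mathcal W_1^\pm-\mathcal W_2^\pm=16\pi G\eta\;\mathcal T^\pm(x^\pm),\qquad \mathcal T^\pm\in V_F . \tag{3.1}
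$$

The energy flux is $T_{\pm\pm}=\langle E,\mathcal T^\pm\rangle$, and the other $r-1$ components are higher-spin fluxes.

Each Toda field is still given by (2.25), now with its own $g_\pm$. Choosing $\mathcal W_1^\pm=0$ leaves the linear ordinary differential equations

$$
\partial_\pm g_{\pm,2}=g_{\pm,2}\,\big(E-16\pi G\eta\,\mathcal T^\pm\big). \tag{3.2}
$$

For $\mathfrak{sl}(2,\mathbb R)$ these are the Schrödinger equations of [3].

### 3.2 Formation of a black hole by a charged pulse

Start from the vacuum $m_1=1$, $m_2=e^{-aE}$ with $a>0$, and send in the pulse

$$
\mathcal T^+=0,\qquad 16\pi G\eta\,\mathcal T^-=Q\,\delta(x^-),\qquad Q\in V_F,\quad q\equiv\langle E,Q\rangle>0 .
$$

We regard it as the limit of a narrow smooth pulse. Then (3.2) gives $g_{-,2}=e^{-\theta(x^-)Q}e^{x^-E}$, and the exact solution is

$$
\omega_1=-\rho\log z,\qquad
e^{-2\Lambda_i(\hat\omega_2)}=\langle\Lambda_i|\,e^{-(x^++a)E}\,e^{-\theta(x^-)Q}\,e^{x^-E}\,w\,|\Lambda_i\rangle . \tag{3.3}
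$$

The fields are continuous at $x^-=0$, because $w|\Lambda_i\rangle$ is a lowest weight vector and is fixed by $e^{-Q}$. By (2.27), the conjugacy class of $M$ jumps from that of $e^{aE}$ to that of

$$
M_Q=e^Qe^{aE}. \tag{3.4}
$$

In section 4.1 we construct a static black hole for each class $e^{-4\eta\phi_h}$ with all $\alpha_i(\phi_h)>0$. We say that a black hole has formed if $M_Q$ lies in such a class. The region behind the pulse is then gauge equivalent to that solution. For $\mathfrak{sl}(N,\mathbb R)$, the condition is that $M_Q$ have $N$ distinct positive eigenvalues.

For $N=2$ we have $\mathrm{tr}\,M_Q=2+aq$, so positive energy suffices. For $N>2$ it does not.

#### A positivity condition for all $N$

A matrix is totally nonnegative if all its minors are nonnegative. We use a theorem of Gantmacher and Krein [16]. *An invertible totally nonnegative matrix with positive entries on its first sub- and superdiagonal has distinct positive eigenvalues.*

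Suppose that $e^Q$ is totally nonnegative. The matrix $e^{aE}$ is also totally nonnegative, being a limit of products of nonnegative bidiagonal matrices. By the Cauchy–Binet formula, so is $M_Q$. Moreover,

$$
(M_Q)_{i,i+1}\ge a\sqrt{i(N-i)}>0,\qquad (M_Q)_{i+1,i}\ge q\sqrt{i(N-i)}>0 .
$$

Hence *a pulse with $q>0$ and totally nonnegative $e^Q$ forms a black hole for every $a>0$.*

#### The exact threshold for $N=3$

Write $Q=qF+q_3F^2$. Multiplying the two triangular matrices gives

$$
\mathrm{tr}\,M_Q^{\pm1}=\mathsf A\pm\mathsf B,\qquad \mathsf A=(2+aq)^2-1,\qquad \mathsf B=2a^2q_3 .
$$

The characteristic polynomial is $x^3-(\mathsf A+\mathsf B)x^2+(\mathsf A-\mathsf B)x-1$. With $\zeta=\sqrt{2\mathsf A+3}>3$, its discriminant factorizes as

$$
\Big[\mathsf B^2-\tfrac14(\zeta-3)^3(\zeta+1)\Big]\Big[\mathsf B^2-\tfrac14(\zeta+3)^3(\zeta-1)\Big].
$$

The roots are distinct and positive exactly when this is positive and $|\mathsf B|<\mathsf A$. For $\zeta>3$, the number $\mathsf A^2=\frac14(\zeta^2-3)^2$ lies between the two critical values of $\mathsf B^2$. So a black hole forms if and only if

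$$
16\,a^4q_3^2<(\zeta-3)^3(\zeta+1),\qquad \zeta=\sqrt{2(2+aq)^2+1}. \tag{3.5}
$$

In the undeformed limit, $a$, $q$ and $q_3$ are of order $\eta$, and (3.5) becomes $27\,a\,q_3^2<16\,q^3$.

In the opposite limit $a\to\infty$, (3.5) fails whenever $|q_3|>q^2/2$. On the other hand, $e^Q$ is totally nonnegative exactly when $|q_3|\le q^2/2$. For $N=3$, total nonnegativity is therefore also necessary for collapse in every one of these vacua.

## 4 Black holes and their thermodynamics

### 4.1 A black hole solution

Work in coordinates $X^\pm$, and choose $g_\pm=e^{X^\pm E}$, $m_1=w^{-1}$ and $m_2=e^{4\eta\phi_h}w^{-1}$, with $\alpha_i(\phi_h)>0$. Then

$$
\tau_i(m_1)=(1+X^+X^-)^{2\Lambda_i(\rho)},\qquad
\tau_i(m_2)=\sum_{n\ge0}\frac{(X^+X^-)^n}{(n!)^2}\,\langle\Lambda_i|E^ne^{4\eta\phi_h}F^n|\Lambda_i\rangle . \tag{4.1}
$$

These are polynomials in $X^+X^-$ and are positive near $X^+X^-=0$. The solution thus has a smooth bifurcate Killing horizon, on which $\phi=\phi_h$. At the bifurcation point $\gamma_1=1$, so $M=e^{-4\eta\phi_h}$ there.

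Static coordinates in the exterior are given by $X^\pm=\mp e^{\mp\kappa x^\pm}$, and the Hawking temperature is $T_{\rm H}=\kappa/2\pi$. In these coordinates,

$$
\omega_1=\rho\log\frac{\kappa}{\sinh\kappa z},\qquad
A_t=-\kappa\coth(\kappa z)\,\rho+\frac{\kappa\,(E-F)}{2\sinh\kappa z}.
$$

The frame differs from the one in (4.1) by the factor $e^{-\kappa t\rho}$, which commutes with $e^{-4\eta\phi_h}$.

Both $A_t$ and $M$ are covariantly constant along $z$, and $A_z$ is integrable as $z\to\infty$. Transporting them to the horizon shows that they are simultaneously conjugate to

$$
(A_t,\,M)\sim\big(-2\pi T_{\rm H}\,\rho,\;e^{-4\eta\phi_h}\big). \tag{4.2}
$$

For $\mathfrak{sl}(2,\mathbb R)$ this solution is the vacuum black hole of [2, 3].

### 4.2 Black hole entropy

We compute the entropy in two ways and then apply it to the pulse.

#### 1) The horizon entropy

Only the spin-2 multipliers are nonzero on this solution. Wald's formula [17], applied to the curvature term of (2.20), gives

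$$
S_{\rm BH}=\frac{\langle\rho,\phi_h\rangle}{2G}=\frac1{4G}\sum_ic_i\,\alpha_i(\phi_h). \tag{4.3}
$$

For $\mathfrak{sl}(N,\mathbb R)$, let $r_n$ be the product of the $n$ largest eigenvalues of $M$. For a traceless diagonal matrix $\chi$ we have $\mathrm{tr}\,\rho\chi=\sum_{n<N}(\chi_1+\dots+\chi_n)$. Together with $\det M=1$, this turns (4.3) into

$$
S_{\rm BH}=\frac{3}{4G\eta\,N(N^2-1)}\sum_{n=1}^{N-1}\log r_n . \tag{4.4}
$$

#### 2) The boundary Hamiltonian

Restrict the spacetime to $z\ge z_b$, with $z_b$ large enough that (4.1) is positive there. Add to (2.4) the boundary term $-\int dt\,\mathcal H(M)$, where $\mathcal H$ is a class function. Such Casimir boundary terms are used in rank one in [6]. Since the bulk Hamiltonian is a constraint, $\mathcal H$ is the whole Hamiltonian.

Define $\nabla\mathcal H$ by $\delta\mathcal H=\langle\nabla\mathcal H,M^{-1}\delta M\rangle$. It commutes with $M$, so $\delta\mathcal H=\langle\nabla\mathcal H,\xi_U-\xi_L\rangle$. The boundary term omitted from (2.5) is

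$$
-k\int dt\,\big[\langle U\lambda U^{-1},\xi_U\rangle-\langle L\lambda L^{-1},\xi_L\rangle\big]=-k\int dt\,\langle A_t,\xi_U-\xi_L\rangle ,
$$

where we used the equations of motion and isotropy. The action is therefore stationary when

$$
A_t=16\pi G\eta\,\nabla\mathcal H(M)\qquad\text{at }z=z_b . \tag{4.5}
$$

This is an analogue of the holonomy condition for three-dimensional higher-spin black holes [18]. By (4.2), it is equivalent to requiring, for all $\delta\phi_h$,

$$
\delta\mathcal H=\frac{\langle-2\pi T_{\rm H}\rho,\,-4\eta\,\delta\phi_h\rangle}{16\pi G\eta}=T_{\rm H}\,\frac{\langle\rho,\delta\phi_h\rangle}{2G}.
$$

Choose $r$ independent class functions $\mathcal E,\mathcal Q_2,\dots,\mathcal Q_r$ as the energy and charges, and put $\mathcal H=\mathcal E+\sum_j\nu_j\mathcal Q_j$ with chemical potentials $\nu_j$. The last equation becomes the first law

$$
\delta\mathcal E+\sum_j\nu_j\,\delta\mathcal Q_j=T_{\rm H}\,\delta S_{\rm BH}. \tag{4.6}
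$$

The thermodynamic entropy thus equals (4.3) up to a constant, independently of $z_b$.

As a check, take $\mathfrak{sl}(2,\mathbb R)$ with $\phi_h=\Phi_h^2\rho$ and

$$
\mathcal H=\frac1{8\pi G\eta^2}\log\frac{2+\mathrm{tr}\,M}{4}.
$$

Then (4.6) gives $\pi\eta T_{\rm H}=\tanh(\eta\Phi_h^2)$, and hence $\mathcal H=-\log(1-\pi^2\eta^2T_{\rm H}^2)/(8\pi G\eta^2)$. This is the matter-free energy of [3]. The counter-term used there contains the temperature explicitly, whereas $\mathcal H$ is a fixed function of the fields.

#### Growth of the entropy

Let $Q$ and $Q'$ be two $\mathfrak{sl}(N,\mathbb R)$ pulses that satisfy the positivity condition of section 3.2. Since $V_F$ is abelian, $M_{Q+Q'}=e^{Q'}M_Q$.

The number $r_n$ is the spectral radius of $\wedge^nM$. The matrix $\wedge^ne^{Q'}$ has nonnegative entries and unit diagonal, so $\wedge^nM_{Q+Q'}\ge\wedge^nM_Q\ge0$ entry by entry. By the Perron–Frobenius theorem, no $r_n$ decreases. Moreover $r_1$ increases strictly, since $M_Q$ is irreducible and $M_{Q+Q'}\ne M_Q$. From (4.4),

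$$
S_{\rm BH}(Q+Q')>S_{\rm BH}(Q). \tag{4.7}
$$

## 5 Conclusion and discussion

We have shown that the two-Liouville form of sinh dilaton gravity is the rank-one case of a general reduction. For every split simple Lie algebra, deformed higher-spin JT gravity is classically equivalent to two Toda systems with equal $W$-currents. The second Toda connection is the transform of the first by the group-valued dilaton. This gave the general vacuum solution, exact collapse solutions, a criterion for black hole formation and the entropy.

Several questions remain. First, our matter currents are prescribed, and we have not extended the anomaly-coupled matter of section 4 of [3] to higher rank. That requires a dynamical matter sector compatible with the nonlinear constraints. Second, (4.7) compares superposed pulses. It does not establish a second law for pulses sent at different times, although it suggests total nonnegativity as a higher-spin energy condition.

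Third, for imaginary $\eta$ one may set $\omega_2=\overline{\omega_1}$. Then (2.20) has sine potentials, and the constraints say that one complex Toda field has real currents. It would be interesting to find a boundary dual of this system. Finally, our analysis is classical. Quantizing (2.17) may relate higher-spin JT gravity to a Toda version of the Virasoro minimal string.
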